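\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,mathpazo,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\title{Randomized Metric Distortion $2.144$, Verified by Hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric social choice, a voting rule sees how the voters rank the candidates but not the distances behind those rankings. Its distortion is the largest factor by which its expected cost can exceed the optimum. Shah~\cite{Sha26} proved that a randomized rule can achieve distortion at most $2.14401485306$, and Cai et al.~\cite{CFH26} obtained $2.1248$. Both proofs end with a computer verification.

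We give a short proof of the bound $2.144$, and hence of Shah's theorem, that needs no computer. The rule is a stable lottery for a scoring function with three linear pieces. The only outside result we use is Brouwer's fixed-point theorem, and the numerical part consists of a few linear and quadratic inequalities in one variable.
\end{abstract}

\section{Introduction}

Rankings say which of two candidates a voter prefers, but not by how much. The metric model of Anshelevich et al.~\cite{ABEPS18} measures what this omission costs. Voters and candidates lie in a hidden metric space, voters rank nearer candidates higher, and a rule tries to select a candidate whose average distance to the voters is small. The worst-case approximation ratio of the rule is its \emph{distortion}.

For deterministic rules, the best possible distortion is $3$~\cite{GHS20}. For randomized rules it is at least $2.1126$~\cite{CR22}, and recent upper bounds come close to this value. These bounds are difficult to check, however. The proof in~\cite{Sha26} uses a polynomial of degree ten with twelve-digit coefficients, and a program certifies three trivariate polynomial inequalities derived from it. The stronger bound in~\cite{CFH26} uses auxiliary functions whose properties are also certified by computer. This raises a natural question:
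\begin{quote}
\emph{Does a bound this close to optimal have a proof that a reader can check in full?}
\end{quote}

\subsection{Our Results}

We answer this question affirmatively for the main theorem of~\cite{Sha26}, with a marginally smaller constant.

\begin{theorem}\label{thm:main}
Some randomized voting rule has metric distortion at most
\[
\frac{268}{125}=2.144<\frac{107200742653}{50000000000}.
\]
\end{theorem}

The rule returns a $g$-stable lottery (Definition~\ref{def:stable}), where $g$ is the piecewise linear function through
\[
(0,\,-0.572),\qquad(0.68,\,0.108),\qquad(0.76,\,0.209),\qquad(1,\,1).
\]
Sections~\ref{sec:stable}--\ref{sec:rule} contain the whole proof, including its arithmetic. We do not reach the constant of~\cite{CFH26}; see Table~\ref{tab:bounds}.

\begin{table}[htb]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Upper bound & Rule & Source\\
\midrule
$2.753$ & maximal lottery mixed with RaDiUS & \cite{CRWW24}\\
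$2.5$ & maximal lottery mixed with a veto rule & \cite{Fra26,Ye26}\\
$7/3$ & stable $2$-lottery & \cite{CFH26}\\
$2.1441$ & random-size stable lottery (computer-verified) & \cite{Sha26}\\
$\mathbf{2.144}$ & $g$-stable lottery with three linear pieces & this paper\\
$2.1248$ & $g$-stable lottery (computer-verified) & \cite{CFH26}\\
\bottomrule
\end{tabular}
\caption{Upper bounds on randomized metric distortion.}
\label{tab:bounds}
\end{table}

\subsection{Technical Overview}

We keep the outline of~\cite{Sha26}. The excess cost over the optimal candidate $o$ is an integral over distance thresholds. At each threshold, we add a correction to each voter's contribution and bound the result by a difference of two values of a potential $W$. These differences then cancel across thresholds. Three changes make the argument elementary.

\paragraph{The potential defines the rule.}
We choose a convex piecewise linear $W$ first, and set $g(u)=u-\lambda+W(u)$. The inequality needed at one threshold has three variables, and convexity eliminates two of them. What remains is a list of four linear conditions on two multipliers.

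\paragraph{The optimum is a challenger at every scale.}
In~\cite{Sha26}, stability against $o$ is invoked only when all the probability lies beyond the threshold. We also invoke it when \emph{little} probability lies there. This second multiplier lets $W$ stay at zero well past the point where $g$ becomes positive, and then two kinks suffice.

\paragraph{Nested balls and a single shift.}
A ball around $o$ lies between two balls around the voter, whose radii differ by twice her distance to $o$. This observation replaces the biased-metric characterization, and it reduces the telescoping to one change of variable.

\subsection{Related Work}

\paragraph{Metric distortion.}
Our closest source is Shah~\cite{Sha26}. The mean-zero correction, the description of a voter by two cutoffs, and the telescoping potential all come from that paper, where the nonzero branch of the potential also differs from the scoring function by a linear term. Integration over thresholds goes back to~\cite{CR22,CRWW24}, and the analysis of maximal lotteries in~\cite{CRWW24} already uses $o$ as a challenger at each threshold.

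Independently of Shah, Cai et al.~\cite{CFH26} developed a voter-by-voter analysis of $g$-stable lotteries. They also report that a later version of~\cite{Sha26} reaches roughly $2.136$. We have compared our argument with theirs only at the level of their overview, and we claim no priority for ideas that their refined analysis may share. Our contribution is the reduction in Lemma~\ref{lem:one}, together with a rule and multipliers for which its conditions can be checked by hand.

\paragraph{Stable lotteries.}
Stable lotteries originate in committee selection~\cite{CJMW20} and were applied to metric distortion in~\cite{CRTW25}. Charikar et al.~\cite{CLRVW25} introduced the version with a general convex function, along with the picture of a ranking as a line of blocks. The name $g$-stable follows~\cite{CFH26}. Existence is known; we include a proof that uses the fixed-point map of Nash~\cite{Nas51}.

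\section{Preliminaries}

A \emph{profile} consists of finite nonempty sets $V$ of voters and $C$ of candidates, with a strict ranking $\succ_v$ of $C$ for each $v\in V$. A pseudometric $d$ on $V\cup C$ is \emph{consistent} with the profile if $d(v,c)\le d(v,c')$ whenever $c\succ_v c'$. We write $\E_v$ for the average over voters. A \emph{lottery} is a probability distribution $P$ on $C$. The social costs of a candidate and of a lottery are
\[
\SC(c)=\E_v[d(v,c)]\qquad\text{and}\qquad \SC(P)=\sum_{c\in C}P(c)\SC(c).
\]

\begin{definition}[Distortion]
A lottery $P$ has \emph{distortion at most $\rho$} on a profile if $\SC(P)\le\rho\,\SC(o)$ for every consistent $d$ and every $o\in C$. A randomized rule assigns a lottery to each profile. It has distortion at most $\rho$ if all these lotteries do.
\end{definition}

\section{Stable Lotteries}\label{sec:stable}

Let $g:[0,1]\to\mathbb R$ be continuous with $\int_0^1g=0$.

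\begin{definition}[Blocks, scores, and stability]\label{def:stable}
Given a lottery $P$, let $\ell_{v,c}$ be the probability of the candidates that voter $v$ ranks strictly below $c$. The \emph{block} of $c$ is the interval $[\ell_{v,c},\,\ell_{v,c}+P(c))$. For $H\subseteq C$, let $H_v$ be the union of the blocks of the members of $H$. The \emph{score} that $v$ gives to $c$ is
\[
s_v(c)=\int_0^1g\bigl(\ell_{v,c}+zP(c)\bigr)\diff z.
\]
The lottery is \emph{$g$-stable} if $\E_v[s_v(c)]\le0$ for every $c\in C$.
\end{definition}

A voter's blocks partition $[0,1)$, with her worst candidate on the left. The integral of $g$ over the block of $c$ equals $P(c)s_v(c)$.

\begin{lemma}[Existence]\label{lem:exist}
Every profile has a $g$-stable lottery. Every $g$-stable lottery satisfies $\E_v\bigl[\int_{H_v}g\bigr]=0$ for all $H\subseteq C$.
\end{lemma}

\begin{proof}
The average score $S_c=\E_v[s_v(c)]$ is continuous in $P$, and
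\begin{equation}\label{eq:zero}
\sum_{c\in C}P(c)S_c=\int_0^1g=0.
\end{equation}
Put $S_c^+=\max\{S_c,0\}$ and $Z=\sum_cS_c^+$. By Brouwer's theorem, the continuous map that sends $P$ to the lottery $c\mapsto(P(c)+S_c^+)/(1+Z)$ has a fixed point. There, $ZP(c)=S_c^+$ for all $c$. If $Z>0$, then $S_c>0$ whenever $P(c)>0$, which contradicts~\eqref{eq:zero}. So $Z=0$, and the fixed point is $g$-stable.

For any $g$-stable lottery, the terms in~\eqref{eq:zero} are nonpositive, so each is zero. Summing them over $c\in H$ gives the second claim.
\end{proof}

\section{From a Potential to a Distortion Bound}\label{sec:potential}

\begin{definition}[Potential]\label{def:potential}
A \emph{potential} of height $\lambda$ is a continuous, piecewise linear, convex, nondecreasing function $W$ on $[0,1]$ with
\[
W(0)=0,\qquad W(1)=\lambda,\qquad\int_0^1W=\lambda-\tfrac12.
\]
Its \emph{kinks} are the points of $(0,1)$ at which its slope changes. We associate with it the functions
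\[
g(u)=u-\lambda+W(u)\qquad\text{and}\qquad K(u)=-\int_0^ug.
\]
\end{definition}

Fix a potential for the rest of this section. The function $g$ is convex and increasing, with $g(0)=-\lambda$, $g(1)=1$, and $\int_0^1g=0$. In particular, $K(0)=K(1)=0$ and $K(u)=\int_u^1g$.

\subsection{Nested balls}

Fix a lottery $P$, a consistent $d$, and a candidate $o$. Write $\delta_v=d(v,o)$. For a threshold $t\ge0$, define
\begin{align*}
H(t)&=\{c:d(o,c)>t\},& p(t)&=P(H(t)),\\
B_v(t)&=\{c:d(v,c)>\delta_v+t\},& a_v(t)&=P(B_v(t)).
\end{align*}
We call the candidates in $H(t)$ \emph{far}. The union $H_v(t)$ of their blocks has length $p(t)$. Since $\int_0^\infty a_v(t)\diff t=\sum_cP(c)\max\{d(v,c)-\delta_v,0\}$, we have
\begin{equation}\label{eq:excess}
\SC(P)-\SC(o)\le\int_0^\infty\E_v[a_v(t)]\diff t.
\end{equation}

\begin{lemma}[Cutoffs]\label{lem:cutoffs}
For every voter $v$ and every $t\ge0$, we have $[0,a_v(t))\subseteq H_v(t)$ and $s_v(o)\ge g(a_v(t))$. If $t\ge2\delta_v$, then also $H_v(t)\subseteq[0,a_v(t-2\delta_v))$.
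\end{lemma}

\begin{proof}
By consistency, $B_v(t)$ is a bottom segment of $v$'s ranking, so its blocks fill $[0,a_v(t))$. It does not contain $o$. Hence $\ell_{v,o}\ge a_v(t)$, and so $s_v(o)\ge g(a_v(t))$. The triangle inequality $|d(v,c)-d(o,c)|\le\delta_v$ gives $B_v(t)\subseteq H(t)$ and, for $t\ge2\delta_v$, also $H(t)\subseteq B_v(t-2\delta_v)$.
\end{proof}

\subsection{One threshold}

We will correct $a_v(t)$ by adding $\alpha\int_{H_v(t)}g$ and subtracting $\beta s_v(o)$. The multipliers $\alpha$ and $\beta$ depend only on $p(t)$.

\begin{definition}[Valid multipliers]\label{def:valid}
Let $p\in[0,1]$ and $q=1-p$. A pair $(\alpha,\beta)$ of nonnegative numbers is \emph{valid for $p$} if
\begin{align}
\alpha q+\beta&\ge1,\tag{V1}\label{V1}\\
\alpha K(p)+\beta g(p)&\ge p,\tag{V2}\label{V2}\\
\alpha K(q)+\beta\lambda&\le\lambda,\tag{V3}\label{V3}\\
\alpha\int_{\theta-p}^{\theta}g-\beta g(\theta)&\le W(\theta)\quad\text{for every kink }\theta\ge p.\tag{V4}\label{V4}
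\end{align}
\end{definition}

The last three conditions correspond to three kinds of ranking. In~\eqref{V2}, the far candidates are at the bottom and $o$ is just above them. In~\eqref{V3}, they are at the top and $o$ is at the bottom. In~\eqref{V4}, they are just below $o$, which sits at a kink. The next lemma shows that no other ranking needs checking.

\begin{lemma}[One-threshold bounds]\label{lem:one}
Let $(\alpha,\beta)$ be valid for $p$, and let $0\le a\le p\le A\le1$. If $S$ is a measurable set of length $p$ with $[0,a)\subseteq S\subseteq[0,A)$, then
\begin{align}
a+\alpha\int_Sg-\beta g(a)&\le\lambda-W(a),\label{eq:first}\\
a+\alpha\int_Sg-\beta g(A)&\le W(A)-W(a).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Put $e=A-p$. The set $[0,A)\setminus S$ has length $e$ and lies to the right of $a$. As $g$ is increasing,
\begin{equation}\label{eq:rearrange}
\int_Sg\le-K(A)-\int_a^{a+e}g.
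\end{equation}
Next, for any $\kappa\le\alpha e$, consider
\[
\kappa g(a)-\alpha\int_a^{a+e}g=(\kappa-\alpha e)\,g(a)-\alpha\int_0^e\bigl(g(a+z)-g(a)\bigr)\diff z.
\]
This is nonincreasing in $a$, because $g$ is increasing and convex. Comparing with its value at $a=0$ gives
\begin{equation}\label{eq:slide}
\kappa g(a)-\alpha\int_a^{a+e}g\le\alpha K(e)-\kappa\lambda\qquad\text{whenever }\kappa\le\alpha e.
\end{equation}
We will also use the identity $a+W(a)=\lambda+g(a)$.

\emph{Proof of~\eqref{eq:first}.} We may take $A=1$, so that $e=q$ and $K(A)=0$. By~\eqref{V1}, we can apply~\eqref{eq:slide} with $\kappa=1-\beta$. Together with~\eqref{eq:rearrange} and~\eqref{V3}, this gives
\[
a+W(a)+\alpha\int_Sg-\beta g(a)\le\lambda+(1-\beta)g(a)-\alpha\int_a^{a+q}g\le\alpha K(q)+\beta\lambda\le\lambda.
\]

\emph{Proof of~\eqref{eq:second} when $\alpha e\le1$.} Put $R=p-a+W(A)-W(a)\ge0$. Since $W$ is nondecreasing, $g(p+z)-g(a+z)\le R$ for $0\le z\le e$. So~\eqref{eq:rearrange} yields
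\[
\int_Sg\le-K(p)+\int_0^e\bigl(g(p+z)-g(a+z)\bigr)\diff z\le-K(p)+eR.
\]
Using $g(A)\ge g(p)$ and then~\eqref{V2}, the left side of~\eqref{eq:second} is at most
\[
a-\alpha K(p)-\beta g(p)+R\le a-p+R=W(A)-W(a).
\]

\emph{Proof of~\eqref{eq:second} when $\alpha e>1$.} By~\eqref{eq:rearrange}, and by~\eqref{eq:slide} with $\kappa=1$,
\[
a+W(a)+\alpha\int_Sg\le\alpha K(e)-\alpha K(A)=\alpha\int_{A-p}^Ag.
\]
It therefore suffices to show that
\[
\psi(u)=\alpha\int_{u-p}^ug-\beta g(u)-W(u)
\]
is nonpositive on $[p,1]$. The first term is convex in $u$, since its derivative $\alpha(g(u)-g(u-p))$ is nondecreasing. The other two terms are affine between kinks. Hence $\psi$ attains its maximum at $p$, at $1$, or at a kink. We have $\psi(p)\le-p-W(p)\le0$ by~\eqref{V2}, and $\psi(1)=\alpha K(q)-\beta-\lambda\le0$ by~\eqref{V3}. At a kink, $\psi\le0$ is exactly~\eqref{V4}.
\end{proof}

\subsection{All thresholds}

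\begin{lemma}[Distortion criterion]\label{lem:criterion}
If every $p\in(0,1)$ has a valid pair, then every $g$-stable lottery has distortion at most $1+2\lambda$.
\end{lemma}

\begin{proof}
Choose a valid pair $(\alpha_p,\beta_p)$ for each $p\in[0,1]$. At the endpoints, take $(1,0)$ for $p=0$ and $(0,1)$ for $p=1$; these are valid for every potential. Given a $g$-stable $P$, a consistent $d$, and a candidate $o$, define
\[
Q_v(t)=a_v(t)+\alpha_{p(t)}\int_{H_v(t)}g-\beta_{p(t)}\,s_v(o).
\]
Both $a_v$ and $Q_v$ are step functions of $t$ that vanish for large $t$. The multipliers do not depend on $v$, so Lemma~\ref{lem:exist} and stability against $o$ give $\E_v[a_v(t)]\le\E_v[Q_v(t)]$.

Fix a voter $v$, and apply Lemma~\ref{lem:one} with $S=H_v(t)$ and $a=a_v(t)$. For $t<2\delta_v$, use~\eqref{eq:first} with $A=1$. For $t\ge2\delta_v$, use~\eqref{eq:second} with $A=a_v(t-2\delta_v)$. Lemma~\ref{lem:cutoffs} supplies the required inclusions. It also gives $s_v(o)\ge g(a)$ in the first case and, applied at threshold $t-2\delta_v$, gives $s_v(o)\ge g(A)$ in the second. Thus
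\[
Q_v(t)+W(a_v(t))\le
\begin{cases}
\lambda,&0\le t<2\delta_v,\\
W(a_v(t-2\delta_v)),&t\ge2\delta_v.
\end{cases}
\]
Integrate over $t\ge0$. The finite quantity $\int_0^\infty W(a_v(t))\diff t$ appears on both sides and cancels, leaving $\int_0^\infty Q_v(t)\diff t\le2\lambda\delta_v$. Averaging over voters and using~\eqref{eq:excess}, we obtain $\SC(P)-\SC(o)\le2\lambda\SC(o)$.
\end{proof}

For example, $W(u)=u$ has height $1$ and no kinks, and the pair $(1/q,0)$ is valid. This recovers the distortion bound of $3$ for maximal lotteries~\cite{CRWW24}.

\section{A Rule With Distortion At Most \texorpdfstring{$2.144$}{2.144}}\label{sec:rule}

All decimals in this section are exact. Let $\lambda=0.572$, and let $W$ interpolate linearly between the values in the following table.
\[
\begin{array}{c|cccc}
u&0&0.68&0.76&1\\\hline
W(u)&0&0&0.021&0.572\\
g(u)&-0.572&0.108&0.209&1
\end{array}
\]

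\begin{proof}[Proof of Theorem~\ref{thm:main}]
The slopes of $W$ are $0<0.021/0.08<0.551/0.24$, and
\[
\int_0^1W=0.04\cdot0.021+0.12\cdot0.593=0.072=\lambda-\tfrac12.
\]
So $W$ is a potential of height $\lambda$. The rule returns any $g$-stable lottery, which exists by Lemma~\ref{lem:exist}. Since $1+2\lambda=2.144$, Lemma~\ref{lem:criterion} leaves only the task of finding a valid pair for each $p\in(0,1)$.

We use two facts. First, $g(u)=u-\lambda$ and $K(u)=u(\lambda-u/2)$ for $u\le0.68$. Second, all slopes of $g$ are at least $1$, so
\begin{equation}\label{eq:window}
\int_{\theta-p}^\theta g\le p\bigl(g(\theta)-p/2\bigr)\qquad\text{for }p\le\theta\le1.
\end{equation}

\paragraph{Verification 1: The range $0.44\le p<1$.}
Here $q\le0.56$. Take
\[
\alpha=\frac{\lambda}{K(q)}=\frac1{q\,(1-q/(2\lambda))},\qquad\beta=0.
\]
Conditions~\eqref{V1} and~\eqref{V3} are immediate. Condition~\eqref{V4} follows from~\eqref{eq:window}, because $g(\theta)\le0.209<p/2$ at both kinks. Condition~\eqref{V2} reads
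\begin{equation}\label{eq:large}
K(p)\ge pq\Bigl(1-\frac q{2\lambda}\Bigr).
\end{equation}

Suppose $p\ge0.76$. The last slope of $g$ is $\sigma=0.791/0.24<3.3$, and $K(p)=q-\sigma q^2/2$. So~\eqref{eq:large} is equivalent to $\sigma\le2+p/\lambda$, which holds because $p/\lambda>1.3$.

Suppose $p<0.76$. Substitute $K(p)=p(\lambda-p/2)-\int_0^pW$ into~\eqref{eq:large}, divide by $p$, and complete the square. The inequality becomes
\begin{equation}\label{eq:square}
\frac1p\int_0^pW\le\frac{(q-\lambda/2)^2}{2\lambda}+\frac{7\lambda-4}8=\frac{(p-0.714)^2}{1.144}+0.0005.
\end{equation}
For $p\le0.68$, the left side is zero. For $0.68<p<0.76$, it equals $0.13125\,(p-0.68)^2/p$. By $(x+y)^2\le2x^2+2y^2$, this is at most
\[
0.2\,(p-0.68)^2\le0.4\,(p-0.714)^2+0.4\cdot0.034^2.
\]
Since $0.4<1/1.144$ and $0.4\cdot0.034^2=0.0004624$, inequality~\eqref{eq:square} follows.

\paragraph{Verification 2: The range $0<p<0.44$.}
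Put $\xi=0.11+p/4$ and $D=\lambda+\xi-p=0.682-0.75p$. Then $2\xi>p$ and $0<D<q$. Take
\[
\alpha=\frac{2\xi}{pD},\qquad\beta=\frac{2\xi-p}D.
\]
Condition~\eqref{V1} holds because $\alpha>1/D>1/q$. Condition~\eqref{V2} holds with equality, because
\[
2\xi(\lambda-p/2)+(2\xi-p)(p-\lambda)=p(\lambda+\xi-p)=pD.
\]

For~\eqref{V3}, let $T(p)=\int_0^1g(1-zp)\diff z$, so that $K(q)=pT(p)$. Since $1-\beta=(\lambda-\xi)/D$, the condition is equivalent to $\xi\,(\lambda+2T(p))\le\lambda^2$. The function $T$ is convex, with
\[
T(0)=1\qquad\text{and}\qquad T(0.44)=\frac{0.56\cdot0.292}{0.44}<0.384=1-1.4\cdot0.44.
\]
Hence $T(p)\le1-1.4p$ throughout the range. Substituting $p=4\xi-0.44$ gives
\[
\xi\,(\lambda+2T(p))\le\xi\,(3.804-11.2\,\xi)\le\frac{3.804^2}{44.8}<0.324<\lambda^2.
\]

Finally, by~\eqref{eq:window}, the left side of~\eqref{V4} is at most
\[
\frac{2\xi\,(g(\theta)-p/2)-(2\xi-p)\,g(\theta)}D=\frac{p\,(g(\theta)-\xi)}D.
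\]
At $\theta=0.68$, this is negative because $g(\theta)=0.108<\xi$. At $\theta=0.76$, it is less than $W(\theta)=0.021$ because
\[
0.021D-p\,(0.209-\xi)=\frac{p^2}4-0.11475\,p+0.014322\ge0.014322-0.11475^2>0.
\]

Every $p\in(0,1)$ now has a valid pair, which proves the theorem.
\end{proof}

\paragraph{Where the constants come from.}
This paragraph is motivation and is not used in the proof. The term $(7\lambda-4)/8$ in~\eqref{eq:square} points to $\lambda=4/7$, that is, to distortion $15/7\approx2.1429$. The potential of that height with a single kink has the kink at $3/4$, but it admits no valid pair when $p$ is very small. We make room for small $p$ by splitting the kink in two, and pay for this by raising $\lambda$ from $4/7$ to $0.572$.

\section{Discussion}

Lemma~\ref{lem:criterion} applies to every potential, and for each $p$ its hypothesis is a linear feasibility problem in two unknowns. It thus gives a quick test for other convex piecewise linear scoring functions.

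Two questions remain. The first is whether the bound $2.1248$ of~\cite{CFH26} also has a proof by hand. Our argument does not provide one: it relies on a monotone convex $W$, and~\eqref{eq:square} already keeps the present construction from going below $15/7$. The second is the optimal distortion itself. Cai et al.\ show that no $g$-stable lottery rule does better than $2.1232$, so matching the lower bound of~\cite{CR22} would require a different kind of rule.

\end{document}
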